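# Néel Order inside the Spin Gap of Zn-doped 2-Leg Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonmagnetic impurities are proved to induce antiferromagnetic long-range order in a spin-1/2 Heisenberg magnet that is gapped when pure. The system is an array of weakly coupled 2-leg ladders with strong rungs. For every small impurity concentration $x$, there is an open set of couplings for which the staggered moment is at least $cx$. The order holds in the ground state in two dimensions and up to a positive temperature in three, while the singlet-triplet line stays at the rung energy. The proof requires either that impurities partly avoid breaking the ladder, or that the interladder exchange has a sufficiently long range, independent of $x$.

&nbsp;

The spin-1/2 2-leg ladder is among the simplest antiferromagnets with a singlet ground state and a spin gap [1]. Its realization SrCu$_2$O$_3$ orders magnetically when only 1% of the Cu is replaced by Zn [2]. Azuma, Takano and Eccleston [3] found by neutron scattering that doping leaves the triplet peak at 33 meV but drains its intensity. They could not observe the low energy region. From the sum rule they inferred states at $E=0$, and they proposed that weight at the antiferromagnetic wave vector coexists with the triplet band.

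The physical picture of this effect is well developed. Shender and Kivelson argued that cutting gapped chains frees moments which interchain exchange can order [4]. Sigrist and Furusaki showed how the moments in a ladder combine into large spins [5]. Scaling arguments and simulations support the induced order [6], but to my knowledge it has not been proved for any gapped Heisenberg model. Reflection positivity [7] fails for quenched vacancies. It was recently avoided for the ferromagnet by means of pinned loops and stable polynomials [8], and nonuniform antiferromagnets have been treated by comparison with uniform ordered ones [9]. In the present problem the uniform system has no order to compare with.

In this letter we prove the coexistence proposed in Ref. [3]. Group the chains of $\mathbb Z^d$, $d=2,3$, into parallel ladders, and let

$$
H=\sum_{\rm rung}{\bf S}_i\cdot{\bf S}_j+\lambda\sum_{\rm leg}{\bf S}_i\cdot{\bf S}_j+J'\sum_{\rm inter}{\bf S}_i\cdot{\bf S}_j , \tag{1}
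$$

with sums over occupied sites. The last sum couples each site to the $\nu$ nearest sites of the opposite sublattice on every adjacent chain of another ladder. Here $\nu$ is odd, and $\nu=1$ is the nearest-neighbor model. The sublattice sign is $\eta_i=\pm1$.

The ladders are doped independently, each by a stationary Markov chain. The next rung loses only its first spin, only its second, or both, with probabilities $x(1-x)$, $x(1-x)$ and $x^2$. However, the probability of a *break* (an empty rung, or two diagonally adjacent single vacancies) is multiplied by $\epsilon\in(0,1]$. Thus $\epsilon=1$ is independent substitution, and $\epsilon<1$ is a short-range correlation of the kind discussed in Ref. [5]. A spin without a rung partner is called *lone*.

**Theorem.** *There are absolute constants $R,c>0$ with the following property. Let $\nu/\epsilon\ge R$, and take $x$, then $\lambda$, then $J'$ positive and sufficiently small.*

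*(i) The undoped system has a unique gapped ground state.*

*(ii) If a fraction $x_1$ of the spins are lone [$x_1=x+O(x^2)$ in large samples], the average of $\langle{\bf S}_i(t)\cdot{\bf S}_i\rangle$ over the spins is*

$$
\tfrac34\left[(1-x_1)e^{-it}+x_1\right]+O\big((\lambda+\nu J')(1+|t|)+T\big). \tag{2}
$$

*(iii) Let $T=0$ if $d=2$, and $0\le T\le J'/|\ln x|^3$ if $d=3$. Along a sequence of rectangular samples of $N$ sites exhausting the lattice, the disorder average obeys*

$$
\liminf_{N\to\infty}\frac1{N^2}\,\overline{\Big\langle\Big(\sum_i\eta_i{\bf S}_i\Big)^2\Big\rangle}\ \ge\ (cx)^2 . \tag{3}
$$

The first-moment sum rule is only $O(N)$, so Eq. (3) is a Bragg peak at $E=0$.

Part (i) is the known stability of a gapped product state under weak finite-range interactions [10]. For (ii), the Gibbs variational principle bounds the density of triplet rungs by $O(\lambda+\nu J'+T)$. Also, ${\bf S}_i(t)$ differs in norm from its evolution under the rung terms by $O((\lambda+\nu J')|t|)$. A singlet rung gives $\frac34e^{-it}$ and a lone spin gives $\frac34$.

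The proof of (iii) uses an ordering criterion (A) for networks of large spins and a bound (B) on the moments within one ladder. We then extract such a network exactly from Eq. (1).

A *network* is a finite directed multigraph whose node $v$ has $D_v$ incoming and $D_v$ outgoing lines. A bijection from incoming to outgoing lines at every node closes the lines into loops, and this choice has weight $2^{\#\rm loops}$. A node thus represents the projector of $D_v$ spins 1/2 onto maximal total spin. For a flow with currents $\theta_j$ of either sign on the lines, put $W(U)=\sum_{z\in U}\sum_{j\text{ at }z}\theta_j^2$.

**(A)** *Fix $\Lambda\ge2$. Let $G$ be large and $\omega\ln^2G$ small, depending only on $\Lambda$. Suppose that any two nodes $v,v'$ admit a unit flow from $v$ to $v'$ and node sets $\{v,v'\}=U_0\subset U_1\subset\cdots$ exhausting the network, such that at most $G\Lambda^k$ lines touch $U_k$ and*

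$$
W(\text{all nodes})\le\omega,\qquad W(U_k^{\,c})\le2^{-k}\omega . \tag{4}
$$

*Then any two lines lie on the same loop with probability at least $1/4$.*

Pins, their stable polynomials and downward induction on the pin set are ideas from Ref. [8]. The electrical inequality (7) below replaces the exposure and heat-flow analysis of that work.

For a set $P$ of lines, called pins, let $\langle\cdot\rangle_P$ give the factor 2 only to loops avoiding $P$. Let $\pi j$ be the next pin after $j$ on its loop, and define

$$
F_P(u,w)=\Big\langle\prod_{j\in P}(u_j+w_{\pi j})\Big\rangle_P,\qquad 
{\cal E}_P(f)=\tfrac12\Big\langle\sum_{j\in P}(f_j-f_{\pi j})^2\Big\rangle_P . \tag{5}
$$

The form ${\cal E}_P$ is the energy of a resistor network on $P$.

A polynomial is *stable* if it has no zero with all variables in the open upper half plane. Differentiating in a positive direction, or fixing variables at real values, preserves stability or gives zero. A real stable polynomial $a+by+cy'+dyy'$ satisfies $bc\ge ad$ [11].

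If all lines are pinned, $F_P$ is a product over nodes, and each factor is stable by the Grace-Walsh-Szegő theorem [11]. Releasing a pin $o$ applies $\partial_{u_o}+\partial_{w_o}$ at $u_o=w_o=0$, up to normalization. Indeed, this joins the two factors through $o$, or replaces $u_o+w_o$ by 2. Hence every $F_P$ is stable.

Let $o_\mp$ be the predecessor and successor of $o$. Let $I$ indicate $\pi o=o$, and put $r=r_P(o)=\langle I\rangle_P$. Take real $u,w$ with $u_o=w_o=0$, and set $X=w_{o_+}$, $Y=u_{o_-}$ and $e=\frac12\sum_j(u_j+w_{\pi j})^2$. We claim that

$$
|{\rm Cov}(I,e)+{\rm Cov}(X,Y)|\le2\sqrt{r\langle X^2\rangle\langle Y^2\rangle}. \tag{6}
$$

Add $s$ to every $u_j$, and further $y$ to $u_o$ and $y'$ to $w_o$. Then $F_P=F_0+F_1y+F_2y'+F_3yy'$, with coefficients polynomial in $s$. By stability the distinct roots $s_i$ of $F_0$ are real, and

$$
F_1/F_0=\sum_i\frac{a_i}{s-s_i},\qquad F_2/F_0=\sum_i\frac{b_i}{s-s_i},\qquad a_i,b_i\ge0 .
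$$

Likewise $F_3/F_1$ has only simple poles with nonnegative residues. The function $\Psi=(F_1F_2-F_0F_3)/F_0^2$ is nonnegative for real $s$, is $O(s^{-2})$, and has at $s_i$ at most a double pole, with coefficient at most $a_ib_i$. Factoring its numerator gives

$$
\Psi=\Big|\sum_i\frac{c_i}{s-s_i}\Big|^2,\qquad |c_i|^2\le a_ib_i .
$$

Now expand in $t=1/s$. Since $\sum_j(u_j+w_{\pi j})$ is not random, the product in Eq. (5) tilts the measure by $1-t^2(e-\langle e\rangle)+O(t^3)$. Also $X=Y=0$ when $I=1$. Denoting the tilt by a subscript $t$, we get

$$
s^2\Psi=\langle I\rangle_t-{\rm Cov}_t\Big(\frac1{1+tX},\frac1{1+tY}\Big)=r-t^2\,[{\rm Cov}(I,e)+{\rm Cov}(X,Y)]+O(t^3).
$$

The same expansion gives $\sum a_is_i^2=\langle X^2\rangle$ and $\sum b_is_i^2=\langle Y^2\rangle$.

Put $h_k=\sum c_is_i^k$. Then $|h_0|^2=r$ and $|h_2|^2\le\langle X^2\rangle\langle Y^2\rangle$, and the coefficient of $t^2$ equals $|h_1|^2+2{\rm Re}\,h_0\bar h_2$. This bounds the sum of covariances from above. That sum is odd in $w$, so Eq. (6) follows.

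Given $f$ on $P\setminus o$, choose $f_o$ to minimize the energy ${\cal E}_P^o(f)$ of the resistors at $o$. Shift $f$ so that $f_o=0$, and take $u=f$, $w=-f$. Then $\langle X\rangle=\langle Y\rangle$ and ${\cal E}_P^o=\frac12\langle X^2+Y^2\rangle$. Releasing $o$ reweights the measure by $1+I$ and changes $e$ to $e+XY$. Therefore

$$
{\cal E}_{P\setminus o}(f)={\cal E}_P(f)+\frac{{\rm Cov}(I,e)+\langle XY\rangle}{1+r}\ \ge\ {\cal E}_P(f)-2\sqrt r\,{\cal E}^o_P(f). \tag{7}
$$

Thus releasing a pin is no worse than eliminating a junction after reducing its conductances by the factor $1-2\sqrt r$.

Fix a node $v'$, and let $P_0$ be the set of lines touching it. We show by downward induction on $|P|$ that

$$
r_P(o)\le1/\ln^2G\qquad\text{for all }P\supset P_0,\ o\in P\setminus P_0 . \tag{8}
$$

Let $o$ start at $v$, and let $P^+$ consist of $P$ and all lines touching $v$. The induction hypothesis applies to every release on the way from the fully pinned network to $P^+$. We choose the order of these releases as follows.

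A node $z$ with all its lines pinned has a uniform bijection. It contributes to ${\cal E}$ the fixed term

$$
{\cal E}_z=\frac1{2D_z}\sum_{j\,{\rm in},\,l\,{\rm out}}(f_j-f_l)^2\ \ge\ \frac12\sum_{j\text{ at }z}(f_j-\bar f_z)^2 ,
$$

where $\bar f_z$ is the mean over its $2D_z$ line ends. With currents counted out of $z$, put ${\cal L}_z=\sum_{j\text{ at }z}\theta_j(\bar f_z-f_j)$. Then ${\cal L}_z^2\le2W(\{z\}){\cal E}_z$ and $\sum_z{\cal L}_z=\bar f_v-\bar f_{v'}$.

Work from large $k$ downward. At stage $k$ all lines touching $U_k$ stay pinned, and we maintain, for all $f$,

$$
\Big(\sum_{z\notin U_k}{\cal L}_z\Big)^2\le\rho\,\Big({\cal E}-\sum_{z\in U_k}{\cal E}_z\Big).
$$

The left side involves only lines touching $U_k$. By Thomson's principle, it is represented by a current of energy at most $\rho$ in the resistor network on the right.

Call a pin available if it is outside $P^+$ and does not touch $U_k$. Among $n$ available pins, one has energy at most $2\rho/n$ in its adjacent resistors. By Eqs. (7) and (8), releasing it multiplies $\rho$ by at most $1+6/(n\ln G)$.

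Stage $k$ starts with at most $2G\Lambda^{k+1}$ available pins, and we reduce their number to at most $G\Lambda^k$. For large $G$ this costs a factor below $3/2$. The values at the ends of successive stages therefore satisfy $\rho_k\le\frac32(\rho_{k+1}+2^{1-k}\omega)$, so $\rho_0\le12\omega$. The last $G$ releases cost a bounded factor. Adding the nodes $v,v'$ gives

$$
(\bar f_v-\bar f_{v'})^2\le C\omega\,{\cal E}_{P^+}(f),\qquad C\ge1. \tag{9}
$$

To close the induction, put $P'=P\setminus o$ and $\kappa=1/(4C\omega)$. The bijections away from $v$ form $D_v$ arcs that leave $v$ and return to it. Let $n$ of these arcs meet $P'$. We claim that $n<\kappa/2$ has $P^+$-probability at most $e^{-\kappa/8}$.

If at least half the line ends at $v$ lie in $P'$, then $n\ge D_v/2\ge1/(4\omega)$, because a unit current leaves $v$. Otherwise let $f$ be the indicator of $P^+\setminus P'$, and let $n'\le n$ count the steps of $\pi$ from this set into $P'$. Equation (9) gives $\langle n'\rangle={\cal E}_{P^+}(f)\ge\kappa$.

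Set $u_j=w_j=s$ on $P'$ and $u_j=w_j=1$ elsewhere. Up to a monomial, $F_{P^+}$ becomes $\langle[(1+s)^2/4s]^{n'}\rangle$. By stability and homogeneity it is nonzero for $s\notin(-\infty,0]$. Hence the generating function of $n'$ has only nonpositive real zeros, and $n'$ is a sum of independent Bernoulli variables. Chernoff's bound proves the claim.

Now use the pins $P'$, and build the bijection at $v$ by inserting the arcs one at a time, those meeting $P'$ first. Its mean weight is

$$
\prod_{i=n+1}^{D_v}\frac{i+1}{i}=\frac{D_v+1}{n+1}\in[1,G+1].
$$

The same formula shows that a given unpinned arc lies on a loop avoiding $P'$ with probability $2/(n+2)$. The probability that the loop of $o$ avoids $P'$ therefore satisfies

$$
\frac{2r}{1+r}\le\frac4\kappa+(G+1)e^{-\kappa/8}.
$$

This proves Eq. (8) when $\omega\ln^2G$ is small.

Finally, take two lines, and let the first start at $v'$. Without pins the mean weight of $v'$ is the constant $D_{v'}+1$, so the other bijections have their $P_0$-law. By Eq. (8), the loop of the second line visits $v'$ with probability at least $1-2/\ln^2G$. Two distinct arcs at $v'$ are joined with probability $1/3$. This proves (A).

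We turn to a single ladder. The breaks divide it into connected *segments*. By the Lieb-Mattis theorem [12], a segment of charge $q=\sum_i\eta_i$ has a unique ground multiplet, of spin $|q|/2$. In its highest-weight state define

$$
\mu_i=2\eta_i\,{\rm sgn}(q)\langle S_i^z\rangle\in[0,1].
$$

Let $\Gamma_0=\lceil1/x\rceil$. Call a lone spin a *leader* if it is the first of $M$ consecutive lone spins on one sublattice, at successive distances in $[2,\Gamma_0)$, and the other rungs between them and the $\Gamma_0$ rungs on either side are intact. A given site is a leader with probability at least $c_Mx$, where $c_M>0$.

**(B)** *Given that $i$ is a leader, $\lim_{\lambda\to0}\mu_i\ge2/3$ except with probability $\delta_M+o(1)$ as $x\to0$. Here $\delta_M\to0$ as $M\to\infty$, independently of $\epsilon$.*

We use the decimation rule of Ref. [13], which is exact for a fixed segment as $\lambda\to0$. At level $\Gamma=1$ the clusters are the lone spins, and the bond between neighbors has order $\ell$ equal to their distance. At level $\Gamma$ all $\zeta=\ell-\Gamma$ are nonnegative. Each maximal group joined by bonds with $\zeta=0$ is put in its ground multiplet, and its charges are added. Groups of zero charge are deleted, and the $\zeta$'s across them are added. This gives level $\Gamma+1$.

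To justify the rule, assume inductively that the effective Hamiltonian is a sum of rotation-invariant terms on intervals of clusters, with two properties:

- A one-bond term has leading part $-a\,\sigma\sigma'\lambda^\ell\,{\bf S}\cdot{\bf S}'$, where $a>0$ and $\sigma,\sigma'$ are the signs of the charges.
- A term spanning $k$ bonds has order at least $\Gamma+\sum\zeta+k-1$ in $\lambda$.

Divide by $\lambda^\Gamma$. The zeroth order consists of unfrustrated groups, to which Ref. [12] applies. The Schrieffer-Wolff transformation onto their ground multiplets is analytic in $\lambda$ and tends to the identity. Its effective Hamiltonian is additive over noninteracting parts, and so contains only connected products of perturbations [14]. Each product has order at least the sum of the $\zeta$'s it spans. This is the second property at level $\Gamma+1$.

Between two surviving groups separated by $k$ singlets, the minimal order uses each of the $k+1$ leading couplings $J_l$ exactly once. Its imaginary-time integral factorizes over the groups and gives

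$$
(-1)^k\,g\,g'\prod_lJ_l\prod_j\chi_j\ \ {\bf S}\cdot{\bf S}' .
$$

Here $g,g'$ project the two end spins onto their multiplets, and $\chi_j$ is the end-to-end static susceptibility of singlet $j$.

In the Marshall basis, the ground states and the heat kernel are strictly positive in each $S^z$ sector, and $\sigma S^\pm$ has nonnegative entries. Thus $\chi_j\ne0$, with sign $\sigma_{\rm first}\sigma_{\rm last}$. Also $g\ne0$, with sign $\sigma_{\rm spin}\sigma_{\rm group}$, as follows by deforming the group to the soluble Lieb-Mattis model. The first property is therefore reproduced. The same argument starts the induction, with the rungs as groups, since parallel leg bonds contribute with equal signs.

For the statistics, treat breaks as bonds with $\ell=\infty$. Reversing all charges of a segment changes no $\mu_i$, so we may randomize the relative sign across each break. After level 1, the clusters are then independent with charges $\pm1$, and the bonds form an independent i.i.d. sequence. Each step uses disjoint runs of these sequences, so it preserves this independence, including that of the clusters' internal histories.

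The bond law stays of the form ${\rm Prob}(\zeta=k)=p\gamma^k$, with the remaining mass at infinity. Indeed, a geometric sum of geometric variables is geometric with a larger ratio. Hence $p\le1-\gamma\le2x$. The fraction of infinite bonds starts above $\epsilon x/2$ and grows by at least $1/(1-p)$ per level. The sum $\tau$ of the $p$'s from level 2 onward therefore never exceeds $\ln(2/\epsilon x)$.

Let $\phi(k)$ be the characteristic function of a cluster charge, and let $s\le p$ be the probability that a group is neutral. A group has characteristic function $(1-p)\phi/(1-p\phi)$, so

$$
\frac1{1-\phi_{\rm new}}=(1-s)\Big[\frac{1-p}{1-\phi}+p\Big].
$$

It follows that $1/(1-\phi)=A/(1-\cos k)+{\rm const}$, with $e^{-3\tau}\le A\le e^{-\tau}$. The charge is thus symmetric, with geometrically distributed modulus, and

$$
\overline{q^2}=1/A\le e^{3\tau},\qquad \max_q{\rm Prob}(q)\le\sqrt A\le e^{-\tau/2}. \tag{10}
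$$

Condition on the event that, at level $\Gamma_0$, spin $i$ begins a cluster consisting of exactly $M$ consecutive lone spins of one sublattice. Every leader has this property. The two events have probabilities within an absolute factor, since intact flanks cost about $e^{-4}$. At this level $\mu_i=1$.

The chance that the cluster ever enters a group of three or more is at most $3\sum p^2=o(1)$. A merger of two clusters has probability at most $2p$ per level and adds an independent charge. If the new charge is $Q$, the Landé formula shows that $\mu_i$ is multiplied by at least $1-2/(|Q|+2)$.

By Eq. (10), the mean of $2/(|Q|+2)$ is at most $Ce^{-\tau/4}$. Mergers with $\tau>\tau_*$ therefore cause a mean loss of at most $Ce^{-\tau_*/4}$. Earlier mergers add a mean total $|q|$ bounded in terms of $\tau_*$, so their loss tends to zero in probability as $M\to\infty$. Taking $\tau_*$ and then $M$ large proves (B).

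We now restore $J'$ and use the loop representation [15]. After one sublattice is rotated, $\hat e_{ij}=\frac12-2{\bf S}_i\cdot{\bf S}_j$ reconnects two world lines. The lines are oriented up in time on one sublattice and down on the other. Products of these operators are, up to powers of 2, pairing diagrams, and a closed diagram has weight $2^{\#\rm loops}$. Inserting $\eta_i\eta_jS_i^zS_j^z$ gives $1/4$ if the two points share a loop, and zero otherwise.

Expand ${\rm Tr}\,e^{-H/T}$ in the interladder terms $J'\hat e_{ij}/2$, called bridges. Adding a bridge changes the loop count by one, so its conditional intensity lies in $[J'/4,J']$. The bridge process is therefore stochastically between Poisson processes of those rates [16]. Put

$$
K=|\ln x|^3,\qquad t_0=K/J' .
$$

Cut the time axis of every segment into *pieces* at its bridges and at multiples of $t_0/2$.

A piece of length $t$ on segment $a$ carries $e^{-t(H_a-E_a)}$, where $E_a$ is the ground energy. This operator lies in the polyhedral cone generated by the finitely many diagrams, and it converges to the ground projector $\Pi_a$. Checking the finitely many inequalities that define the cone gives, for any $\alpha>0$ and $t\ge t_1$,

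$$
e^{-t(H_a-E_a)}=(1-\alpha)\Pi_a+Y_t,\qquad Y_t\text{ in the cone},\quad\|Y_t\|\le2\alpha . \tag{11}
$$

We use Eq. (11) for segments up to a fixed length and treat the choice of term as random. Replacing a diagram changes the loop count by at most the size of the segment. Given the bridges and the other choices, $Y_t$ therefore has probability $O(\alpha)$, uniformly in the sample.

Take a diagram that pairs every minority site with a majority site and feeds the remaining $|q_a|$ sites with virtual spins 1/2. Symmetrize the virtual spins, apply $\Pi_a$, and normalize. This gives $\Pi_a=V_aV_a^\dagger$, where $V_a$ is a nonzero positive combination of diagrams and $V_a^\dagger V_a$ is exactly a node of degree $|q_a|$.

By the Wigner-Eckart theorem, $V_a^\dagger{\bf S}_iV_a$ equals $\eta_i\,{\rm sgn}(q_a)\mu_i$ times one virtual spin between symmetrizers. A bridge whose four adjacent pieces carry projectors thus becomes

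$$
\tfrac12(1-\mu_i\mu_j)+\mu_i\mu_j\,{\cal X}, \tag{12}
$$

where ${\cal X}$ reconnects one virtual line of each segment. We call the second term an *exchange*. Its conditional probability, given all other such choices, lies between $\mu_i\mu_j$ and $4\mu_i\mu_j$. If the first term is chosen, the adjacent symmetrizers merge. Hence nodes are separated only by exchanges and by the fixed time cuts.

It remains to find a network satisfying Eq. (4). Divide the leg direction into stretches of $L\simeq B/(\epsilon x^2)$ rungs, each made of $B'$ panels. A *cell* is one stretch of two neighboring ladders during a time window of length $t_0$. For $d=3$ we use only the window $[0,t_0]$, which requires $T\le J'/K$. For $d=2$ we let $T\to0$ and use time as the third coordinate. In both cases the cells form a cubic lattice.

Use Eq. (11) for segments of at most $2L$ rungs. Call a cell *good* if the following hold, with distances measured spatially in cells.

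- (a) Within distance 4, every stretch of every ladder contains a break, and no two breaks have leg coordinates within three panels.
- (b) Within distance 2, every pair of adjacent ladders has in every panel a bond with $\mu_i,\mu_j\ge\frac12$. Also $\sum_{i\in\rm cell}\mu_i\ge c_1xL$.
- (c) The segments meeting the cell have $|q|\ge x^{-1/3}$, and $\sum\mu_i\mu_j\le C_1$ over the interladder bonds touching them.
- (d) In the window, all pieces of these segments, and of those coupled to them, have length at least $t_1$ and carry the projector.
- (e) The bonds in (c) carry at most $C_2K$ exchanges in the window, and each of them with $\mu_i,\mu_j\ge\frac12$ carries at least $K/100$.

Each condition can be made arbitrarily likely by choosing the parameters in turn. Condition (a) fails with probability at most $Ce^{-B}+CB^2/B'+o(1)$, with $C$ absolute. This fixes $B$ and $B'$.

For (b), let $Z$ count the bonds between leaders in one panel of two adjacent ladders. Its mean is at least a constant times $c_M^2\nu B/(\epsilon B')$. Distant leader events are asymptotically independent, and distinct bonds within $O(1/x)$ rungs contribute $O(Lx^3)\to0$ to its second moment. Thus ${\rm Var}\,Z\le\overline Z+o(1)$.

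By (B) and the Chebyshev and Markov inequalities, a suitable bond is missing with probability at most $4/\overline Z+4\delta_M+o(1)$. This fixes $M$ and then $R$. Counting single leaders in the same way gives the second part of (b), with an absolute $c_1>0$.

For (c), each panel contains with high probability order $1/x$ lone spins flanked by intact rungs. Their signs are conditionally independent and fair, so $|q|<x^{-1/3}$ has probability $O(x^{1/6})$. The mean number of nearby interladder bonds between lone spins is $O(\nu Lx^2)$, which is bounded in $x$, and all other $\mu_i$ vanish as $\lambda\to0$. This fixes $C_1$. Once $x$ is chosen, we take $\lambda$ so small that all segments of at most $2L$ rungs have their $\mu_i$ sufficiently close to their limits.

For (d), first choose $\alpha$ small, which fixes $t_1$. By Poisson domination, a short piece then has probability $O(J')$ at fixed $K$.

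For (e), the bounds on bridges and exchanges control the number $n$ of exchanges. On the event (d), the mean of $e^{n}$ for all the bonds together is at most $e^{4(e-1)C_1K}$. The mean of $e^{-n}$ for one bond with $\mu_i\mu_j\ge\frac14$ is at most $e^{-(1-1/e)K/16}$. There are at most $4C_1$ such bonds. With a suitable $C_2$, failure is therefore exponentially unlikely in $K$.

These estimates multiply for cells at spatial distance 10 or more. For (a)–(c) this follows from mixing of the Markov chains, at the cost of a factor 2 per cell. For (d) and (e) it follows from Poisson independence and successive use of the conditional bounds.

Call a line along the third axis a column. Any set of cells in distinct columns contains a fixed fraction that are this far apart. Sort these by the first condition that fails. For any prescribed $\delta>0$, we can then arrange that

$$
{\rm Prob}(n\text{ given cells in distinct columns are all bad})\le\delta^n . \tag{13}
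$$

Any two nodes in one good cell, or in two adjacent good cells, are joined within those cells by a unit flow of energy $O(1/K)$. To see this, note that by (a) and (b) their boundedly many segments are connected through bonds with at least $K/100$ exchanges. Spread the current evenly over those exchanges. Along a segment there are $O(K)$ nodes, and successive ones are joined by at least $x^{-1/3}-1$ lines. This adds only $O(Kx^{1/3})$ to the energy.

Group the cells into $k$-boxes of side $m^k$. Call a $(k+1)$-box good if its bad $k$-boxes lie in a single column of $k$-boxes. Discard that column, if there is one. Assign to each good cell a unit source at one of its nodes, and to each good box the average of the sources of its retained sub-boxes.

Suppose the sources of adjacent good $k$-boxes can be joined with energy $\omega_k$. For adjacent good $(k+1)$-boxes, join two random retained sub-boxes by a coordinate path, with bounded detours around the discarded columns. Each of the $O(m^3)$ coarse edges carries mean current $O(m^{-2})$, and each line belongs to boundedly many of the smaller flows. Hence

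$$
\omega_{k+1}\le(C/m)\,\omega_k\le\omega_k/2
$$

for a large absolute $m$. Similarly, a retained $k$-box is joined to its parent with energy $O(\omega_k)$.

A bad $k$-box contains $2^k$ bad cells in distinct columns, and there are at most $m^{6(2^k-1)}$ possible such sets. By Eq. (13), it is bad with probability at most $(m^6\delta)^{2^k}$. Fix $\delta$ so that $m^3\sum_{k\ge0}(m^6\delta)^{2^k}\le1/10$.

Take as the sample the spatial extent of one large box, with a margin of four cells. The *core* consists of the cells retained at every level, and is empty if the large box is bad. Each cell belongs to it with probability at least $9/10$.

Expand everything except the nodes of core cells into diagrams, and condition on those diagrams. What remains is a network. Join two of its nodes by passing each unit source up the hierarchy, and for $k\ge1$ let $U_k$ consist of the nodes in their two $(k-1)$-boxes. Then Eq. (4) holds with

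$$
\Lambda=m^3,\qquad G=x^{-3},\qquad \omega=O(1/K).
$$

Since $\omega\ln^2G=O(1/|\ln x|)$, statement (A) applies for small $x$.

Insert $\eta_i\eta_jS_i^zS_j^z$ at time $t_0/2$. Every configuration contributes a nonnegative amount. If $i$ and $j$ lie in core cells and on different segments, the contribution is $\mu_i\mu_j/4$ times the probability that two virtual lines share a loop. By (A) this is at least $\mu_i\mu_j/16$.

Two cells both lie in the core with probability at least $4/5$. Each has $4L$ sites and then satisfies $\sum\mu_i\ge c_1xL$. Summing over pairs of cells proves Eq. (3) and completes the theorem.

The result supports the picture of Ref. [3], and it shows that some of the weight missing from the triplet line forms a true Bragg peak. The order needs no threshold in $J'$, because each segment already carries a spin of order $x^{-1/2}$.

The theorem is not a quantitative theory of SrCu$_2$O$_3$, whose rungs are not strong and whose interladder exchange is frustrated. In particular, Eq. (2) does not explain the nearly complete loss of the peak at $x=0.04$. The allowed $\lambda$ and $J'$ shrink with $x$, and $R$ has not been evaluated. The case $\nu=\epsilon=1$ and the limit $x\to0$ at fixed couplings remain open.

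In summary, vacancies have been proved to turn a gapped array of spin-1/2 ladders into a Néel antiferromagnet. In the stated regime the ordered moment is at least proportional to $x$, the three-dimensional order persists up to at least $T=J'/|\ln x|^3$, and the singlet-triplet excitation survives alongside it.

---

[1] E. Dagotto and T. M. Rice, Science **271**, 618 (1996).

[2] M. Azuma *et al.*, Phys. Rev. B **55**, R8658 (1997).

[3] M. Azuma, M. Takano and R. S. Eccleston, *Disappearance of the Spin Gap in a Zn doped 2-Leg Ladder Compound* Sr(Cu$_{1-x}$Zn$_x$)$_2$O$_3$, arXiv preprint (June 1997).

[4] E. F. Shender and S. A. Kivelson, Phys. Rev. Lett. **66**, 2384 (1991).

[5] M. Sigrist and A. Furusaki, J. Phys. Soc. Jpn. **65**, 2385 (1996).

[6] M. Imada and Y. Iino, cond-mat/9702158; C. Yasuda, S. Todo, M. Matsumoto and H. Takayama, cond-mat/0101337; J. Bobroff *et al.*, arXiv:0903.1234.

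[7] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); N. Chadha *et al.*, arXiv:2611.03241.

[8] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint, github.com/openai/math (2026).

[9] *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[10] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).

[11] P. Brändén, Adv. Math. **216**, 302 (2007); J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009); D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[12] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[13] S.-K. Ma, C. Dasgupta and C.-K. Hu, Phys. Rev. Lett. **43**, 1434 (1979); E. Westerberg, A. Furusaki, M. Sigrist and P. A. Lee, Phys. Rev. B **55**, 12578 (1997).

[14] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[15] B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

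[16] H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).
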